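\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ao}{\mathcal{A}}
\newcommand{\At}{\mathcal{B}}
\newcommand{\Zp}{{\mathbb{Z}_+}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Regularity of functions of Markov chains by elementary averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Functions of Markov chains, $g$-measures, continuous disintegrations}
\subjclass{60J10, 37A50, 37D35}

\begin{document}

\begin{abstract}
Berghout and Verbitskiy showed that a function of a finite Markov chain has continuous conditional probabilities if the law of the chain disintegrates continuously over the fibres, and that such a disintegration exists under fibre mixing. We give short, self-contained proofs of both results: the first is one identity for cylinder sets, and the second is a nested-interval argument. The original statement also asserts that the conditional probabilities are everywhere positive. We show that this can fail, and determine when it holds.
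\end{abstract}
\maketitle

\section{Introduction}

Let $\{X_n\}$ be a stationary Markov chain on a finite set $\Ao$, observed through a map $\pi$ from $\Ao$ onto another alphabet $\At$:
\[
Y_n=\pi(X_n),\qquad n\ge0 .
\]
The observed process usually has infinite memory. One asks whether this memory fades, that is, whether the law of $Y_0$ given $Y_1,Y_2,\ldots$ is a continuous function $g$ of the conditioning sequence. If so, the law $\nu$ of $\{Y_n\}$ is a $g$-measure \cite{Keane}.

Berghout and Verbitskiy \cite{BV} study this question by means of the conditional laws $\mu_y$ of the hidden chain given the whole observation $y$. Their main result \cite[Theorem 3.2, Corollary 3.3]{BV} expresses $g$ through these laws, and deduces that $\nu$ is a $g$-measure if $y\mapsto\mu_y$ is continuous or if the reversed chain is lumpable. The longest part of their paper shows that the continuity hypothesis holds for all fibre mixing maps, so that the result contains the earlier sufficient conditions. That part uses thermodynamic formalism on the fibres.

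We prove both parts using only the Markov property, compactness and basic measure theory. For the main theorem we sum the defining formula of a Markov measure over the preimages of a word. For the second part we fix a local function $f$ and consider the interval spanned by the finitely many numbers
\[
\mathbb E\bigl(f\mid Y_0=y_0,\ldots,Y_n=y_n,\ X_n=a\bigr),\qquad a\in\Ao .
\]
These intervals are nested, and under fibre mixing they shrink geometrically. Their common point is $\int f\,d\mu_y$. This one estimate gives the existence and continuity of $\mu_y$ and the H\"older continuity of $g$.

One clause of the original statement is false, and we have to correct it. In \cite{BV} the function $g$ is claimed to take values in the open interval $(0,1)$. The value $1$ is forced whenever a symbol has only one predecessor. More seriously, $g$ can vanish even when $y\mapsto\mu_y$ is continuous and $\nu$ is supported on a full shift. We prove every other assertion of the theorem and its corollary, together with a necessary and sufficient condition for positivity. This condition holds almost everywhere in general, and everywhere in the lumpable and fibre mixing cases.

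Section \ref{sec:known} recalls the earlier proofs and the ideas we borrow. The main theorem is proved in Section \ref{sec:main}, and fibre mixing is treated in Section \ref{sec:fibres}. The counterexample to positivity is in Section \ref{sec:examples}.

\subsection{Notation}
Let $P$ be an irreducible stochastic matrix indexed by $\Ao$, and let $p>0$ be its invariant probability vector. The stationary Markov measure $\mu$ on the subshift of finite type
\[
\Omega=\{x\in\Ao^{\Zp}: P_{x_nx_{n+1}}>0\text{ for all }n\}
\]
gives the cylinder of a word $a_0^n=a_0\ldots a_n$ the mass $\mu([a_0^n])=p_{a_0}P_{a_0a_1}\cdots P_{a_{n-1}a_n}$. The word is \emph{allowed} if this mass is positive. With $Q_{aa'}=p_aP_{aa'}/p_{a'}$ we have
\begin{equation}\label{eq:Q}
\mu([a\,a_0^n])=Q_{aa_0}\,\mu([a_0^n]),\qquad \sum_{a\in\Ao}Q_{aa'}=1 .
\end{equation}
We write $T$ for the left shift, $\rho(f)$ for $\int f\,d\rho$, and $\rho(f\mid C)$ for the $\rho$-average of $f$ over a set $C$.

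\subsection{One-block factors}
Applying $\pi$ to each coordinate gives a map from $\Omega$ onto a subshift $\Sigma\subset\At^{\Zp}$. The measure $\nu=\mu\circ\pi^{-1}$ is $T$-invariant and has support $\Sigma$. The \emph{fibre} over $y$ is $\Omega_y=\{x\in\Omega:\pi(x)=y\}$, and a word in $\Ao$ lies \emph{over} its image under $\pi$. In \cite{BV} the subshift $\Sigma$ is assumed to be of finite type. We need neither this assumption nor aperiodicity of $P$.

\subsection{$g$-measures}
We extend functions on $\Sigma$ by zero to $\At^{\Zp}$. A measurable $g:\Sigma\to[0,1]$ is \emph{normalized} if $\sum_{b\in\At}g(by)=1$ for all $y\in\Sigma$. The measure $\nu$ is \emph{consistent} with $g$ if $\nu(y_0\mid y_1^\infty)=g(y)$ almost everywhere. Since $\nu$ is invariant and cylinders generate the Borel sets, this says that
\begin{equation}\label{eq:consistent}
\nu([bw])=\int_{[w]}g(by)\,\nu(dy)\qquad\text{for all letters $b$ and non-empty words $w$.}
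\end{equation}

\begin{definition}
The measure $\nu$ is a $g$-measure if it is consistent with a continuous normalized function $g$.
\end{definition}

As in \cite{Keane}, strict positivity of $g$ is treated as a separate property. Since $\nu$ has full support, it is consistent with at most one continuous function. We put
\[
\var_n(g)=\sup\{|g(y)-g(z)|: y,z\in\Sigma,\ y_0^n=z_0^n\}.
\]
H\"older continuity means that $\var_n(g)$ decays exponentially.

\section{Known results on factors of Markov measures}\label{sec:known}

\subsection{Lumpable and positive chains}
Conditions for $\nu$ to be Markov go back to Kemeny and Snell \cite{KS}. For strictly positive $P$, Harris \cite{Harris} showed that $\nu$ has a H\"older continuous $g$-function. Exponential forgetting for positive hidden Markov models also appears in Baum and Petrie \cite{BP}. Chazottes and Ugalde \cite{CU} allowed forbidden transitions, using contraction in the Hilbert projective metric.

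\subsection{Fibre mixing}
The following condition depends only on the zero pattern of $P$.

\begin{definition}\label{def:fm}
The map $\pi$ is fibre mixing if, whenever $x,\tilde x$ lie in the same fibre and $n\ge0$, some point of that fibre begins with $x_0^n$ and agrees with $\tilde x$ in all but finitely many coordinates.
\end{definition}

Yoo \cite{Yoo} proved that this condition gives a H\"older continuous $g$-function. Piraino \cite{Pi1,Pi2} treated factors of more general Gibbs measures; his short proof in \cite{Pi1} rests on Birkhoff's contraction theorem.

That fibre mixing gives a continuous disintegration is shown in \cite{BV} in two ways. The first, sketched in \cite[Section 4.2]{BV}, invokes the convergence theorem of Fan and Pollicott \cite{FP} and two lemmas of \cite{V}. The second \cite[Sections 4.3--4.5]{BV} proves uniqueness of the Gibbs measure on each fibre from the mutual singularity of extremal Gibbs measures, identifies the limit points of a net of conditional measures as Gibbs measures, and applies two theorems of Tjur \cite{Tjur}.

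\subsection{Sources of the present argument}
The formula for $g$ is that of \cite{BV}, which follows \cite{V}, and our proof of it is a reduction of theirs to cylinder sets. The estimate in Section \ref{sec:fibres} is the classical argument of Markov and Doeblin that averaging with overlapping weights brings the maximum and the minimum together; see \cite{Seneta}, and \cite{BP} for its use with positive hidden chains. The same averaging gives the non-expansion lemma of \cite{CU}. The matrices to which we apply it are subrectangular in the sense of Kaijser \cite{Kaijser}. None of the results in this section is used in the proofs below.

\section{Continuous measure disintegrations}\label{sec:main}

\begin{definition}
A disintegration of $\mu$ is a family $\{\mu_y\}_{y\in\Sigma}$ of Borel probability measures with $\mu_y(\Omega_y)=1$ such that, for each Borel set $F\subset\Omega$, the map $y\mapsto\mu_y(F)$ is measurable and
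\[
\mu(F)=\int_\Sigma\mu_y(F)\,\nu(dy).
\]
It is continuous if $y\mapsto\mu_y(f)$ is continuous for each $f\in C(\Omega)$.
\end{definition}

For $b\in\At$ put $G^b(x)=\sum_{a\in\pi^{-1}b}Q_{ax_0}$. These functions are non-negative, depend only on $x_0$, and add up to $1$.

\begin{theorem}\label{thm:main}
Let $\{\mu_y\}$ be any disintegration of $\mu$. Then $\nu$ is consistent with the measurable normalized function
\begin{equation}\label{eq:g}
\tilde g(y)=\mu_{Ty}(G^{y_0})=\sum_{a'\in\pi^{-1}y_1}\Bigl[\sum_{a\in\pi^{-1}y_0}\frac{p_aP_{aa'}}{p_{a'}}\Bigr]\mu_{Ty}([a']),\qquad y\in\Sigma .
\end{equation}
This function is positive $\nu$-almost everywhere. It is positive at a given $y\in\Sigma$ if and only if
\begin{equation}\label{eq:pos}
\mu_{Ty}(T\Omega_y)>0,
\end{equation}
which holds in particular when the support of $\mu_{Ty}$ is the whole fibre $\Omega_{Ty}$.
\end{theorem}

\begin{proof}
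Sum the first identity in \eqref{eq:Q} over $a\in\pi^{-1}b$ and the words $a_0^n$ over $w$, and then disintegrate:
\begin{equation}\label{eq:key}
\nu([bw])=\int_{\pi^{-1}[w]}G^b\,d\mu=\int_{[w]}\mu_y(G^b)\,\nu(dy).
\end{equation}
The relatively open set $\{x\in\Omega_y:G^b(x)>0\}$ equals $T\Omega_{by}$, which is non-empty exactly when $by\in\Sigma$. This proves the last sentence of the theorem, and shows that $\tilde g(by)=\mu_y(G^b)$ also for $by\notin\Sigma$, where both sides vanish. So \eqref{eq:key} is the consistency relation \eqref{eq:consistent}, and $\sum_bG^b=1$ gives normalization. Finally, \eqref{eq:key} extends from cylinders $[w]$ to Borel sets, and the sets $\{y:\tilde g(by)=0\}$ give $\nu(\tilde g=0)=0$.
\end{proof}

\begin{corollary}\label{cor:main}
If $\tilde g$ is continuous, then $\nu$ is a $g$-measure. This is so in each of the following cases.
\begin{enumerate}
\item The reversed chain is lumpable: for each $b$, the sum $\sum_{a\in\pi^{-1}b}Q_{aa'}$ depends on $a'$ only through $\pi(a')$. In this case $\nu$ is Markov and $\tilde g>0$ on $\Sigma$.
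\item The disintegration $\{\mu_y\}$ is continuous.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{thm:main} and the definition. In case (1), $G^b$ is constant on $\pi^{-1}[y_0]$, so \eqref{eq:key} with $w=y_0$ gives $\tilde g(by)=\nu([by_0])/\nu([y_0])$. In case (2), $y\mapsto\mu_y(G^b)$ is continuous because $G^b$ is.
\end{proof}

\begin{remark}\label{rem:range}
A continuous $\tilde g$ is the only continuous function consistent with $\nu$. Hence, in Corollary \ref{cor:main}, the measure $\nu$ has a strictly positive continuous $g$-function if and only if \eqref{eq:pos} holds for all $y$. In that case normalization gives $\tilde g(y)<1$ unless $y$ is the only preimage of $Ty$ in $\Sigma$, and at such a point every normalized function equals $1$. We thus recover the range $(0,1)$ of \cite{BV} whenever it is correct.
\end{remark}

\begin{remark}
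The positivity argument in \cite{BV} bounds the bracket in \eqref{eq:g} from below for every $a'\in\pi^{-1}y_1$, whereas $y\in\Sigma$ guarantees this for only one such $a'$. If every $a'\in\pi^{-1}y_1$ does have a predecessor in $\pi^{-1}y_0$, then $T\Omega_y=\Omega_{Ty}$ and \eqref{eq:pos} is automatic.
\end{remark}

\section{Conditional measures on fibres}\label{sec:fibres}

We now construct the continuous disintegration for a fibre mixing map.

\subsection{Conditioning on cylinders}
For $y\in\Sigma$ put $\mu_y^n=\mu(\,\cdot\mid\pi^{-1}[y_0^n])$. The following lemma is an elementary substitute for Tjur's construction \cite{Tjur}; compare also \cite[Proposition 3.2]{Radic}.

\begin{lemma}\label{lem:limit}
Suppose that for every cylinder $F\subset\Omega$ the sequence $\mu^n_y(F)$ converges uniformly in $y\in\Sigma$. Then the weak limits $\mu_y=\lim_n\mu_y^n$ exist and form a continuous disintegration of $\mu$.
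\end{lemma}

\begin{proof}
Indicators of cylinders span a dense subspace of $C(\Omega)$. So for each $f\in C(\Omega)$ the locally constant functions $y\mapsto\mu^n_y(f)$ converge uniformly, and the limit $\mu_y$ exists and is continuous in $y$. It gives full mass to each clopen set $\pi^{-1}[y_0^n]$, hence to $\Omega_y$. For a cylinder $F$, the identity $\mu(F)=\int\mu^n_y(F)\,\nu(dy)$ passes to the limit. The monotone class theorem extends the resulting identity, and the measurability of $y\mapsto\mu_y(F)$, to all Borel sets.
\end{proof}

\subsection{Bridges}
Let $u_0^k$ and $v_0^k$ be allowed words over the same word $w$. A \emph{bridge} for this pair is an allowed word over $w$ that starts with $u_0$ and ends with $v_k$. The next lemma is due to Yoo (see \cite[Lemma 4.3]{BV} and \cite[Section 2]{Hong}); we include its proof.

\begin{lemma}\label{lem:bridge}
If $\pi$ is fibre mixing, then for some $k\ge1$ every such pair $u_0^k,v_0^k$ has a bridge.
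\end{lemma}

\begin{proof}
If a pair has no bridge, then neither has any pair $u_0^j,v_0^j$ of its prefixes, since a bridge for the prefixes could be continued along $v$. So if the lemma fails, K\"onig's lemma gives points $x,\tilde x$ in one fibre such that no pair $x_0^j,\tilde x_0^j$ has a bridge. This contradicts Definition \ref{def:fm} with $n=0$.
\end{proof}

\subsection{Nested intervals}
Let $\eps\in(0,1)$ be a lower bound for the positive entries of $P$.

\begin{theorem}\label{thm:fm}
Let $\pi$ be fibre mixing, and let $k$ be as in Lemma \ref{lem:bridge}. Then $\mu$ has a continuous disintegration in which each $\mu_y$ has support $\Omega_y$. Moreover, $\nu$ is a $g$-measure for a strictly positive function $\tilde g$ with
\[
\var_{n+1}(\tilde g)\le(1-\eps^{2k})^{\lfloor n/k\rfloor},\qquad n\ge0 .
\]
\end{theorem}

\begin{proof}
Fix $y\in\Sigma$ and a function $f:\Omega\to[0,1]$ that depends only on $x_0^m$. For $n\ge m$, split $\pi^{-1}[y_0^n]$ into the cells
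\[
C_n(a)=\{x\in\pi^{-1}[y_0^n]:x_n=a\},
\]
keeping only the non-empty ones; these have positive measure. Put $f_n(a)=\mu(f\mid C_n(a))$ and $I_n=[\min f_n,\max f_n]$. The interval $I_n$ depends on $y$ only through $y_0^n$, and it contains $\mu^n_y(f)$.

Let $j\ge1$. For cells $C_n(a)$ and $C_{n+j}(a')$, let $K(a,a')$ be the probability that the chain started at $a$ follows a word over $y_n^{n+j}$ ending in $a'$. By the Markov property at time $n$,
\begin{equation}\label{eq:average}
f_{n+j}(a')=\sum_a\lambda_{a'}(a)f_n(a),\qquad
\lambda_{a'}(a)=\frac{\mu(C_n(a))\,K(a,a')}{\sum_c\mu(C_n(c))\,K(c,a')} .
\end{equation}
The weights add up to $1$, so $I_{n+j}\subset I_n$.

Now take $j=k$. Each $a'$ is the last letter of an allowed word over $y_n^{n+k}$. Hence, by Lemma \ref{lem:bridge},
\begin{equation}\label{eq:rows}
\text{each row of $K$ either is zero or has all its entries in $[\eps^k,1]$.}
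\end{equation}
Changing $a'$ therefore changes the numerator and the denominator in \eqref{eq:average} by a factor of at most $\eps^{-k}$ each. So $\lambda_{a'}\ge\delta\lambda_{a''}$ for all $a',a''$, where $\delta=\eps^{2k}$. The vector $\lambda_{a'}-\delta\lambda_{a''}$ is non-negative with total mass $1-\delta$, which gives
\[
f_{n+k}(a')\in\delta f_{n+k}(a'')+(1-\delta)I_n .
\]
Fixing $a''$ and varying $a'$, we obtain $|I_{n+k}|\le(1-\delta)|I_n|$, and so
\begin{equation}\label{eq:rate}
|I_n|\le(1-\delta)^{\lfloor(n-m)/k\rfloor}.
\end{equation}
Thus $\mu^n_y(f)$ converges uniformly in $y$. Lemma \ref{lem:limit} yields a continuous disintegration, and $\mu_y(f)\in I_n$ for all $n\ge m$.

To find the support, let $x\in\Omega_y$ and let $f$ be the indicator of $[x_0^m]$. Take $n=m$ and $j=k$. The row $x_m$ of $K$ is non-zero and the denominator in \eqref{eq:average} is at most $1$. So \eqref{eq:rows} gives $\mu_y(f)\ge\min f_{m+k}\ge\eps^k\mu([x_0^m])>0$.

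By Theorem \ref{thm:main} and Corollary \ref{cor:main}, $\nu$ is a $g$-measure for $\tilde g$, and $\tilde g>0$. The bound on its variations is \eqref{eq:rate} with $f=G^b$ and $m=0$, since then $\tilde g(by)\in I_n$.
\end{proof}

\begin{remark}\label{rem:gibbs}
For $x\in\Omega_y$ and $n>m$, the number $f_n(x_n)$ is $(\gamma_{[0,n-1]}f)(x)$ in the notation of \cite[Section 4.4]{BV}. A Gibbs measure $\rho$ on $\Omega_y$ is invariant under these operators, so $\rho(f)\in I_n$ for all $n>m$, and $\rho=\mu_y$. Uniqueness on the fibres, which is a step in both proofs in \cite{BV}, is here a consequence.
\end{remark}

\section{Examples}\label{sec:examples}

The zero rows permitted in \eqref{eq:rows} do occur. Take $\Ao=\{0,1\}^2$ with the transitions $(i,j)\to(j,l)$, and $\pi(i,j)=i$. Each fibre is a single point, so $\pi$ is fibre mixing, but the row of $K$ indexed by $(y_n,1-y_{n+1})$ vanishes. Such rows receive weight zero in \eqref{eq:average} and need no separate treatment.

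\subsection{A continuous disintegration with a vanishing $g$-function}
Let $\Ao=\{s,t,1,2\}$ and $\At=\{0,1,2\}$, with $\pi(s)=\pi(t)=0$, $\pi(1)=1$ and $\pi(2)=2$. With the states in this order, put
\[
P=\frac16\begin{pmatrix}4&0&1&1\\0&2&2&2\\2&0&2&2\\0&4&1&1\end{pmatrix}.
\]
This matrix is primitive and doubly stochastic, so $p$ is uniform and $Q=P$. Each state has exactly one successor over each letter of $\At$. Hence $\Sigma$ is the full shift on three symbols, and the standing assumptions of \cite{BV} hold. For the same reason, an allowed word is determined by its image and its first letter.

If $y_0\ne0$, there is only one allowed word over $y_0^n$, so $\mu_y^n([a_0^m])$ does not depend on $n\ge m$. If $y_0=0$, the fibre consists of two points $x^s$ and $x^t$, starting with $s$ and $t$, and their prefixes are the only allowed words over $y_0^n$. Let $\ell\in\{1,2,\ldots,\infty\}$ be the number of initial zeros of $y$. The two points agree from coordinate $\ell$ on, and
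\[
r_n(y):=\frac{\mu([(x^t)_0^n])}{\mu([(x^s)_0^n])}=
\begin{cases}2^{-n},&n<\ell,\\ 2^{2-\ell},&n\ge\ell.\end{cases}
\]
With $r(y)=2^{2-\ell}$, read as $0$ when $\ell=\infty$, we have $|r_n-r|\le2^{-n}$. For $F=[a_0^m]$ and $n\ge m$,
\[
\mu^n_y(F)=\frac{\mathbf 1_F(x^s)+r_n(y)\mathbf 1_F(x^t)}{1+r_n(y)} ,
\]
which converges uniformly in $y$. By Lemma \ref{lem:limit}, $\mu$ has a continuous disintegration.

Since $Q_{2s}=0$ and $Q_{2t}=\frac23$, formula \eqref{eq:g} gives, for $y_0=0$,
\[
\tilde g(2y)=\frac23\cdot\frac{r(y)}{1+r(y)},\qquad\text{and so}\qquad\tilde g(2000\ldots)=0 .
\]
No other version of the conditional probabilities is both continuous and positive. Indeed, such a version would be bounded below, and by \eqref{eq:consistent} so would the ratios
\[
\frac{\nu([2\,0^{n+1}])}{\nu([0^{n+1}])}=\frac{\frac23\left(\frac13\right)^n}{\left(\frac23\right)^n+\left(\frac13\right)^n}=\frac{2}{3(2^n+1)} ,
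\]
which tend to $0$. Thus the positivity claim of \cite[Theorem 3.2]{BV} fails, and the second case of \cite[Corollary 3.3]{BV} holds in general only if $g$-functions are allowed to have zeros.

\section{Conclusions and final remarks}

The main theorem of \cite{BV} comes down to the identity \eqref{eq:key}, and its application to fibre mixing maps comes down to the averaging formula \eqref{eq:average}. Equilibrium states, extremal Gibbs measures, nets and projective metrics are not needed. The argument also covers periodic chains and images that are not of finite type, and it gives Yoo's H\"older estimate with an explicit rate, which we have not tried to optimize.

Continuity and positivity of $g$ have different sources. The first follows from continuity of $y\mapsto\mu_y$, while the second depends on the supports of the measures $\mu_y$, through \eqref{eq:pos}. Fibre mixing provides both, but a continuous disintegration alone provides only the first.

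\end{document}
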